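\documentclass[a4paper, leqno, 10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calS}{\mathcal{S}}

\title[The supersingular locus for inseparable polarizations]{The dimension of the supersingular locus for polarizations of large inseparable degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the supersingular locus in the moduli space of $g$-dimensional abelian varieties with a polarization of degree $d^2$. Writing $n$ for the $p$-adic valuation of $d$, we determine its dimension up to an error $O(g^4/n^2)$, and exactly if $n \geq 5g^2/16$. This shows how the dimension approaches the value $g(g-1)/2$, which Li and Oort found for sufficiently divisible $d$.
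\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p>0$ and let $g,d$ be positive integers. We write $\calA_{g,d}$ for the coarse moduli space over $k$ of abelian varieties of dimension $g$ with a polarization of degree $d^2$, and $\calS_{g,d} \subset \calA_{g,d}$ for its supersingular locus. Throughout, $n$ is the $p$-adic valuation of $d$.

By a \emph{type} we mean a sequence $\alpha = (\alpha_0,\alpha_1,\ldots)$ of non-negative integers, almost all zero. We put
\[
 |\alpha| = \sum_j \alpha_j, \qquad w(\alpha) = \sum_j j\,\alpha_j, \qquad q(\alpha) = \sum_j \binom{\alpha_j}{2}.
\]
For integers $s,n \geq 0$ let
\[
 \kappa(s,n) = \min\{ q(\alpha);\ |\alpha| = s,\ w(\alpha) \leq n\},
\]
and let $\kappa(s,n) = 0$ for $s<0$. Finally let $\mu = \mu(g,n)$ be the largest of the differences $\kappa(s,n)-\kappa(s-1,n)$ for $1 \leq s \leq g$.

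Our main result holds for all $p$, $g$ and $d$.

\begin{theorem} \label{thm main}
We have
\[
 \dim \calS_{g,d} = \binom{g}{2} - \kappa(g,n) + \varepsilon \qquad \textnormal{with } 0 \leq \varepsilon \leq \mu(2\mu+1).
\]
If $n \geq 1$, then $\mu(2\mu+1) \leq 14\, g^4/n^2$.
\end{theorem}

Thus the error is bounded as soon as $n$ is at least a fixed multiple of $g^2$. Estimating $\kappa$ gives a closed expression.

\begin{corollary} \label{cor asymptotic}
For $n \geq 1$ we have, with an absolute implied constant,
\[
 \dim \calS_{g,d} = \binom{g}{2} - \frac{2g^3}{9n} + O\Big(g + \frac{g^4}{n^2}\Big).
\]
In particular $\binom{g}{2} - \dim \calS_{g,d} \sim 2g^3/(9n)$ if $n/g \to \infty$ and $n/g^2 \to 0$.
\end{corollary}

In the upper part of the range we can remove the error term.

\begin{theorem} \label{thm exact}
Let $c$ be an integer with $0 \leq c \leq g/4$. Then $\dim \calS_{g,d} \geq \binom{g}{2} - c$ if and only if
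\[
 n \geq \Big\lfloor \frac{(g-1)^2}{2} \Big\rfloor - c\,(g-1-c).
\]
\end{theorem}

For $c = \lfloor g/4 \rfloor$ the right hand side is at most $5g^2/16$. So Theorem \ref{thm exact} gives the exact dimension for every $n \geq 5g^2/16$. We do not obtain an exact formula for all $n$. Moreover, if $n/g$ stays bounded, the error term in Theorem \ref{thm main} has the same order of magnitude as the dimension.

For $n=0$, Li and Oort \cite{LO} proved that $\calS_{g,d}$ has dimension $\lfloor g^2/4 \rfloor$. For any $d$, the locus of $p$-rank zero has dimension $\binom g2$ by Norman and Oort \cite{NO}, so $\binom g2 - \dim \calS_{g,d}$ is the codimension of $\calS_{g,d}$ in that locus. Katsura and Oort \cite{KO} observed for $g=3$ that $\dim \calS_{g,d}$ depends on $d$. In general it lies between $\lfloor g^2/4 \rfloor$ and $\binom g2$, and the upper value is reached for large $n$ (\cite{LO}, \S 12). Oort \cite{Oort09} studies the corresponding bounds for other Newton strata, with the degree allowed to vary. We know of no published formula, exact or asymptotic, for general $g$ and the degrees in between. The theory of affine Deligne--Lusztig varieties does not provide one, since the level is not parahoric unless $p$ kills the $p$-part of the kernel of the polarization.

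Section \ref{sect reduction} translates the problem into one about Dieudonn\'e lattices $M$ which are contained in their dual $M^\vee$. Section \ref{sect types} contains the combinatorics. The main invariant, introduced in section \ref{sect kernel}, is the dimension $r$ of the kernel of $F-V$ on $M^\vee/M$. This kernel spans an almost isotropic submodule, the analogue of the singular part of a matrix pencil in Kronecker's theory. If $r$ is close to $g$, that submodule forces $V$ to have a degenerate Jordan type on $M/FM$. If $r$ is much smaller than $g$, the inclusion $M \subset M^\vee$ imposes many conditions. In section \ref{sect decomposition} we measure both effects by building $M$ along a flag of isocrystals, and in section \ref{sect estimates} we balance them. Section \ref{sect components} applies the same estimates to the $a$-number, which turns out to be of order $g^2/n$ on the largest components.

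Several of our tools have earlier models. Fibering along a flag of isocrystals goes back to the reduction to Levi subgroups in \cite{GHKR}, and the count of Jordan types follows Spaltenstein \cite{Sp}. The families which give the lower bound are defined by the position of $M$ in a superspecial lattice, as is the index of Li \cite{Li}. We estimate their dimension by Lang's theorem in the manner of \cite{HV}.

\section{Reduction to Dieudonn\'e lattices} \label{sect reduction}

Our assertions are insensitive to an extension of $k$, so we assume that $k$ is uncountable. Let $W = W(k)$ and $L = W[1/p]$, with Frobenius $\sigma$. We write $\ell$ for the length of a $W$-module.

Let $E = We \oplus WFe$ be the Dieudonn\'e module with $Fe = Ve$. Choose $\theta \in W(\FF_{p^2})^\times$ with $\theta^\sigma = -\theta$ and give $E$ the alternating form with $\langle e,Fe\rangle = \theta$. Let $\Lambda$ be the orthogonal sum of $g$ copies of $E$, with generators $e_1,\ldots,e_g$, and let $N = \Lambda[1/p]$. The form on $N$ is a quasi-polarization, i.e.\ it is alternating, non-degenerate and satisfies
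\[
 \langle Fx,y\rangle = \langle x,Vy\rangle^\sigma .
\]

Every quasi-polarized supersingular isocrystal of dimension $2g$ is isomorphic to $N$. Indeed, $\theta^{-1}\langle x,Fy\rangle$ is a non-degenerate hermitian form on the $\QQ_{p^2}$-structure $\ker(F-V)$. Take an anisotropic vector $x$. After replacing it by $Fx$ if necessary and scaling, we have $\langle x,Fx\rangle = \theta$, and we can split off $Lx \oplus LFx$.

A \emph{Dieudonn\'e lattice} is a $W$-lattice $M \subset N$ which is stable under $F$ and $V$. Its dual $M^\vee$ is again one, and $\Lambda^\vee = \Lambda$. The space $M/FM$ has dimension $g$. The $a$-number of $M$ is $a(M) = \dim M/(FM+VM)$.

Dieudonn\'e lattices are the $k$-points of the reduced Rapoport--Zink space of the unpolarized isocrystal $N$, a scheme locally of finite type (\cite{RZ}, Thm.~2.16). By \cite{RZ}, Prop.~2.9 it has a reduced closed subscheme $X_n$ with
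\[
 X_n(k) = \{M;\ M \subset M^\vee,\ \ell(M^\vee/M) = 2n\}.
\]

\begin{proposition} \label{prop reduction}
There are countably many morphisms $X_n \to \calS_{g,d}$ which have countable fibres, preserve the $a$-number and are jointly surjective on $k$-points. In particular $\dim \calS_{g,d} = \dim X_n$.
\end{proposition}

\begin{proof}
Let $A_0$ be the $g$-th power of a supersingular elliptic curve. Consider the pairs $(B,\lambda_B)$ where $B$ is the quotient of $A_0$ by a finite subgroup of order prime to $p$, and $\lambda_B$ is a polarization whose degree has prime-to-$p$ part $(d/p^n)^2$. They form a countable set, which contains $A_0$ with a suitable product polarization.

For each pair we identify its quasi-polarized isocrystal with $N$. The Rapoport--Zink space then carries an abelian scheme with a $p$-power quasi-isogeny from $B$ (\cite{RZ}, Ch.~6), and over $X_n$ the polarization $\lambda_B$ induces a polarization of degree $d^2$ on it. This defines $X_n \to \calS_{g,d}$. The fibres are countable because $\Hom(B,A)\otimes\QQ$ is countable for every $A$.

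Every supersingular abelian variety $A$ of dimension $g$ is isogenous to $A_0$ (\cite{Oort74}, Thm.~4.2), so it receives an isogeny of $p$-power degree from some $B$. Pulling back the polarization proves surjectivity. The equality of dimensions follows since $k$ is uncountable.
\end{proof}

\section{Notation and conventions} \label{sect notation}

Dimensions do not change under perfection, and we identify perfect schemes with their sets of $k$-points. The lattices between $p^s\Lambda$ and $p^{-s}\Lambda$ form the perfection of a projective scheme \cite{BS}. This structure is compatible with the one on the Rapoport--Zink space (\cite{Zhu}, Prop.~3.11). A set of lattices is called \emph{constructible} if it is a constructible subset of one of these schemes. We use the theorem on the dimension of fibres for maps with constructible graph.

A $W$-module $Q$ of finite length is a connected perfect algebraic group of dimension $\ell(Q)$. Semilinear maps are homomorphisms of such groups. We write $Q[F]$ for the kernel of $F$, and $G^0$ for the identity component of a group $G$. All finite length Dieudonn\'e modules below are quotients of one Dieudonn\'e lattice by another, so $F$ and $V$ are nilpotent on them.

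Let $H$ be a finite-dimensional $k$-vector space with a nilpotent $\sigma^{-1}$-linear operator $V$. We put
\[
 \beta_j(H) = \dim V^jH/V^{j+1}H, \qquad \nu(H) = \sum_{j \geq 0} \binom{\beta_j(H)}{2}.
\]
Our main example is $H = M/FM$, where $\beta_0(H) = a(M)$.

\section{Types} \label{sect types}

Clearly $\kappa(s,n)$ is non-decreasing in $s$ and non-increasing in $n$. Arranging a type in non-increasing order preserves $|\alpha|$ and $q(\alpha)$ and does not increase $w(\alpha)$. By the definition of $\mu$,
\begin{equation} \label{eq slope}
 \kappa(g-j,n) \geq \kappa(g,n) - j\mu \qquad \textnormal{for all } j \geq 0.
\end{equation}

\begin{lemma} \label{lem mu}
We have $\mu \leq g-1$. If $n \geq 1$, then $\mu \leq 5g^2/(2n)$ and $\mu(2\mu+1) \leq 14g^4/n^2$.
\end{lemma}

\begin{proof}
Let $1 \leq s \leq g$ and let $\alpha$ be a non-increasing type which realizes $\kappa(s-1,n)$. Raising $\alpha_0$ by one increases $q$ by $\alpha_0 \leq g-1$. This proves the first claim.

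If $n \geq \binom g2$, the types $(1,\ldots,1,0,\ldots)$ show that $\mu=0$. So we may assume that $x := g^2/n \geq 2$. Let $j = \lfloor n/g \rfloor$. Then $\alpha_j \leq g/(j+1) \leq x$. If $w(\alpha) \leq n-j$, we raise $\alpha_j$ by one, which increases $q$ by $\alpha_j$.

Otherwise $w(\alpha) > n-j \geq (s-1)j$. Let $h$ be the largest index with $\alpha_h \neq 0$. As $\alpha$ is non-increasing, $w(\alpha) \leq (s-1)h/2$, and so $h>2j$. We lower $\alpha_h$ by one and raise $\alpha_j$ by two. This decreases $w$ and increases $q$ by at most $2\alpha_j+1$.

Hence $\mu \leq 2x+1 \leq 5x/2$, and $\mu(2\mu+1) \leq (25x^2+5x)/2 \leq 14x^2$.
\end{proof}

\begin{lemma} \label{lem kappa}
For $n \geq 1$ we have
\[
 \frac{2g^3}{9(n+g/2)} - \frac g2 \ \leq\ \kappa(g,n)\ \leq\ \frac{2g^3}{9n} + \frac g2 .
\]
\end{lemma}

\begin{proof}
Let $|\alpha| = g$ and $w(\alpha) \leq n$. Let $f$ be the function on $[0,\infty)$ with value $\alpha_j$ on $[j,j+1)$. Put $b = \int xf = w(\alpha)+g/2$ and $h = 3b/g$. By the Cauchy--Schwarz inequality,
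\[
 2b = \int_0^\infty (h-x)f(x)\,dx \leq \int_0^h (h-x)f(x)\,dx \leq \Big(\frac{h^3}{3}\sum_j \alpha_j^2\Big)^{1/2}.
\]
Thus $\sum \alpha_j^2 \geq 4g^3/(9b)$, which gives the lower bound.

For the upper bound let $h = 3n/g$ and $f(x) = \frac{2g}{h}\max\{1-\frac xh,0\}$. Then $\int f = g$, $\int xf = n$ and $\int f^2 = 4g^3/(9n)$. Put $\Phi(x) = \int_0^x f$ and $\alpha_j = \lceil \Phi(j+1)\rceil - \lceil \Phi(j) \rceil$. We have $|\alpha| = g$ and
\[
 w(\alpha) = \sum_{j \geq 1} \big(g - \lceil \Phi(j) \rceil\big) \leq \int_0^\infty (g-\Phi) = n .
\]
With $y_j = \Phi(j+1)-\Phi(j)$ we have $\alpha_j < y_j+1$. Hence $2q(\alpha) \leq \sum (y_j^2+y_j) \leq \int f^2 + g$.
\end{proof}

\begin{lemma} \label{lem few ties}
If $\kappa(s,b) \leq c \leq s/3$, then $b \geq \binom s2 - c(s-c)$.
\end{lemma}

\begin{proof}
Let $\alpha$ be a non-increasing type which realizes $\kappa(s,b)$, and let $f_1 \geq f_2 \geq \ldots$ be the conjugate partition. Then
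\[
 q(\alpha) = \sum_i (i-1)f_i, \qquad w(\alpha) = \sum_i \binom{f_i}{2} = \binom s2 - \sum_{i<j} f_if_j .
\]
Put $x = f_2+f_3+\ldots$ and $y = f_3+f_4+\ldots$, so that $x+y \leq c$. Since $s \geq 3x+y$, we get
\[
 \sum_{i<j} f_if_j \leq x(s-x)+xy \leq (x+y)(s-x-y) \leq c(s-c). \qedhere
\]
\end{proof}

The last lemma of this section relates types to Jordan forms.

\begin{lemma} \label{lem Jordan}
Let $H$ and $V$ be as in section \ref{sect notation}.
\begin{enumerate}
\item Let $H \supset S_0 \supset S_1 \supset \ldots$ be subspaces, eventually zero, with $VS_j \subset S_{j+1}$. Put $\gamma_j = \dim S_j/S_{j+1}$. Then $\nu(H) \geq q(\gamma)$, and $\beta_0(H) \geq \gamma_j$ for all $j$.
\item Let $H = H' \oplus kx$ with $VH \subset H'$. Let $j \geq 0$ be minimal such that $Vx$ lies in $H'_j := \ker(V^j|_{H'}) + VH'$. Then $\nu(H) - \nu(H') = \dim H'/H'_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
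(1) For $l \geq 1$ the inclusion $V^lS_j \subset V^{l-1}S_{j+1}$ gives
\[
 \dim \ker(V^l|_{S_j}) \geq \gamma_j + \dim\ker(V^{l-1}|_{S_{j+1}}).
\]
By induction on $l$, the number $\beta_0 + \ldots + \beta_{l-1} = \dim \ker V^l$ is at least the sum of any $l$ of the $\gamma_j$. The case $l=1$ is the second claim. Now arrange $\gamma$ in non-increasing order. Convexity and partial summation give $q(\beta) - q(\gamma) \geq \sum \gamma_j(\beta_j-\gamma_j) \geq 0$.

(2) For $l \geq 1$ we have $V^lH = V^lH' + kV^lx$, and $V^lx \in V^lH'$ if and only if $Vx \in H'_{l-1}$. So $\dim V^lH - \dim V^lH'$ equals $1$ for $0 \leq l \leq j$ and $0$ for $l>j$. Thus $\beta(H)$ arises from $\beta(H')$ by raising the $j$-th entry by one, and $\nu(H)-\nu(H') = \beta_j(H')$. Finally $V^j$ maps $H'/H'_j$ bijectively onto $V^jH'/V^{j+1}H'$.
\end{proof}

\section{The kernel of $F-V$} \label{sect kernel}

\begin{definition}
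Let $Q$ be a Dieudonn\'e module of finite length. We denote by $K(Q)$ the kernel of the additive map $F-V$ on $Q$, by $r(Q)$ the dimension of this group, and by $U(Q)$ the $W$-submodule spanned by $K(Q)^0$.
\end{definition}

\begin{lemma} \label{lem r}
\begin{enumerate}
\item For a Dieudonn\'e submodule $Q' \subset Q$ we have $r(Q') \leq r(Q) \leq r(Q') + r(Q/Q')$.
\item We have $r(Q) \leq \ell(Q[F]) = \ell(Q/FQ)$.
\item $U = U(Q)$ is a Dieudonn\'e submodule with $FU = VU$ and $\ell(U/FU) = r(Q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) holds because $K$ is left exact.

(2) Consider the closed subset $Z = \{(c,x) \in \mathbb{A}^1 \times Q;\ Fx = [c]Vx\}$, where $[c]$ is the Teichm\"uller lift. For $t \in k^\times$ its fibre over $c = t^{p-1/p}$ is $[t]K(Q)$. So all fibres over $c \neq 0$ are groups of dimension $r(Q)$. The fibre over $0$ is $Q[F]$. The claim follows from the upper semicontinuity of the local fibre dimension along $\mathbb{A}^1 \times \{0\}$.

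(3) The operators $F$ and $V$ preserve $K(Q)^0$ and agree on it. So $FU$ and $VU$ are both spanned by $FK(Q)^0 \subset U$. We have $r(Q) = r(U) \leq \ell(U/FU)$ by (2). On the other hand $r(U)$ is also the dimension of the cokernel of $F-V$ on $U$, which surjects onto $U/FU$.
\end{proof}

A submodule of $N/M$ on which $F$ and $V$ have the same image restricts the Jordan type of $V$ on $M/FM$.

\begin{lemma} \label{lem flag}
Let $M$ be a Dieudonn\'e lattice and let $U \subset N/M$ be a Dieudonn\'e submodule of finite length with $FU = VU$. Put $r = \ell(U/FU)$.
\begin{enumerate}
\item If $H \subset M/FM$ is a $V$-stable subspace of codimension $t$, then $\nu(H) \geq \kappa(r-t,\ell(FU))$.
\item We have $a(M)\,(2\ell(FU)+r) \geq r^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The operator $F$ induces a semilinear bijection $(N/M)[F] \to M/FM$ which commutes with $V$. Let $S_j$ be the image of $(F^jU)[F]$. Then $\dim S_j = \ell(F^jU/F^{j+1}U)$, and $VS_j \subset S_{j+1}$ because $VF^jU = F^{j+1}U$. The type $\gamma$ with $\gamma_j = \dim S_j/S_{j+1}$ satisfies
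\[
 |\gamma| = r, \qquad w(\gamma) = \sum_{j \geq 1} \dim S_j = \ell(FU).
\]

The flag $(S_j \cap H)_j$ has a type $\gamma'$ with $\gamma'_j \leq \gamma_j$ and $|\gamma'| \geq r-t$. So (1) follows from Lemma \ref{lem Jordan}(1).

The same lemma gives $\gamma_j \leq a(M)$. A function on $[0,\infty)$ with values in $[0,a]$ and integral $r$ has first moment at least $r^2/(2a)$. The step function defined by $\gamma$ has first moment $w(\gamma)+r/2$, and (2) follows.
\end{proof}

Now we use the polarization. If $M \subset M^\vee$, the form induces a perfect pairing on $M^\vee/M$ with values in $L/W$.

\begin{proposition} \label{prop isotropic}
Let $M \in X_n$, $Q = M^\vee/M$ and $U = U(Q)$. Then $FU$ is orthogonal to $K(Q)$, and
\[
 2\,\ell(FU) + r(Q) \leq 2n .
\]
\end{proposition}

\begin{proof}
For $x,y \in K(Q)$ we have
\[
 \langle Fx,y\rangle = \langle x,Vy\rangle^\sigma = \langle x,Fy\rangle^\sigma = \langle Vx,y\rangle^{\sigma^2} = \langle Fx,y\rangle^{\sigma^2}.
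\]
So for fixed $y$ the homomorphism $x \mapsto \langle Fx,y\rangle$ maps $K(Q)$ to the finite group of $\sigma^2$-invariants in $p^{-2n}W/W$. It therefore vanishes on $K(Q)^0$, which proves the first claim. In particular $FU$ is orthogonal to $U$, and so $\ell(FU)+\ell(U) \leq 2n$. By Lemma \ref{lem r}(3) we have $\ell(U) = \ell(FU)+r(Q)$.
\end{proof}

The remaining lemma is needed only for Theorem \ref{thm exact}. Put $\tau = V^{-1}F$ and $\Lambda_M = \sum_{j \in \ZZ} \tau^jM$. This is the smallest Dieudonn\'e lattice containing $M$ on which $F$ and $V$ have the same image.

\begin{lemma} \label{lem hull}
Let $M \subset M^\vee$ be a Dieudonn\'e lattice, $Q = M^\vee/M$ and $m = g - r(Q)$. Then $m \geq 0$, and
\begin{enumerate}
\item $\nu(M/FM) \geq \kappa(g,\ell(\Lambda_M/M))$,
\item $\langle F^{m-1}\Lambda_M, \Lambda_M\rangle \subset W$,
\item $\langle F^m\Lambda_M, u\rangle \subset W$ for every $u \in M^\vee$ with $(F-V)u \in M$.
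\end{enumerate}
\end{lemma}

\begin{proof}
Let $R = F^{-1}\Lambda_M/M$. Then $FR = VR = \Lambda_M/M$ and $\ell(R/FR) = g$. So (1) is a case of Lemma \ref{lem flag}.

The cokernel of $F-V$ on $R$ surjects onto $R/FR$, hence $r(R) \geq g$. By Lemma \ref{lem r}(2), every Dieudonn\'e submodule of $N/M$ of finite length has $r \leq g$. Thus $G = K(R)^0$ has dimension $g$ and equals $K(R+Q)^0$. In particular it contains $K(Q)^0$ as a subgroup of codimension $m$. Since $F$ is nilpotent on the connected $m$-dimensional group $G/K(Q)^0$, we get $F^mG \subset K(Q)^0$.

We claim that $G$ spans $R$. Write $U(R) = M'/M$. By Lemma \ref{lem r}(3), the lattice $FM'+M = VM'+M$ has colength $g$ in $M'$. So do $FM'$ and $VM'$, and therefore $M \subset FM' = VM'$. This implies $\Lambda_M \subset FM'$, as claimed.

It follows that the image of $F^{m-1}\Lambda_M$ in $N/M$ lies in $U(Q)$. Now (3) is a consequence of Proposition \ref{prop isotropic}. We also get $\langle F^{m-1}\Lambda_M,M\rangle \subset W$. This gives (2), because $F^{m-1}\Lambda_M$ is $\tau$-stable and $\langle \tau x,\tau y\rangle = \langle x,y\rangle^{\sigma^2}$.
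\end{proof}

\section{Decomposition of $X_n$} \label{sect decomposition}

For $0 \leq i \leq g$ let $N_i \subset N$ be the isocrystal generated by $e_1,\ldots,e_i$. For $M \in X_n$ let $M_i = M \cap N_i$. This lattice is contained in its dual $M_i^\vee$, taken inside $N_i$. We put
\[
 Q_i = M_i^\vee/M_i, \qquad r_i = r(Q_i), \qquad H_i = M_i/FM_i, \qquad \nu_i = \nu(H_i).
\]
As $F$ is injective on $M/M_i$, the $H_i$ form a complete $V$-stable flag in $M/FM$.

The maps $M \mapsto M_i$ have constructible graph on each constructible set, and $r_i$, $\nu_i$ and $a(M_i)$ are constructible functions of $M$. So $X_n$ is a countable union of non-empty constructible sets on which all these numbers are constant. We fix such a decomposition and call its members \emph{strata}. Then $\dim X_n$ is the supremum of the dimensions of the strata.

We describe how $M_i$ arises from $M_{i-1}$. The Dieudonn\'e lattices in $E[1/p]$ are the $F^zE$ with $z \in \ZZ$, since any element of $F^zE \setminus F^{z+1}E$ generates $F^zE$. Let $F^zE$ be the image of $M_i$ in $N_i/N_{i-1}$. Then
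\begin{equation} \label{eq step}
 M_i = M_{i-1} \oplus Wx \oplus WFx \qquad \textnormal{with } x = F^ze_i + u,\ u \in N_{i-1}.
\end{equation}
Given $M_{i-1}$, the lattice $M_i$ determines and is determined by $z$ and the class of $u$ modulo $M_{i-1}$. Since $F^ze_i$ is killed by $F-V$ and orthogonal to $N_{i-1}$, we have
\begin{equation} \label{eq conditions}
 (F-V)u = (F-V)x \in M_{i-1}, \qquad u \in M_{i-1}^\vee .
\end{equation}

\begin{lemma} \label{lem r step}
We have $r_{i-1} \leq r_i+1$.
\end{lemma}

\begin{proof}
Let $M' = M_i^\vee \cap N_{i-1}$. It lies between $M_{i-1}$ and $M_{i-1}^\vee$, and $M'/M_{i-1}$ embeds into $Q_i$. The lattice $M_{i-1}^\vee$ is the orthogonal projection of $M_i^\vee$ to $N_{i-1}$. So $M_{i-1}^\vee/M'$ is a quotient of $M_i^\vee/M' \cong E$, and the cokernel of $F$ on it has length at most one. Now apply parts (1) and (2) of Lemma \ref{lem r}.
\end{proof}

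\begin{proposition} \label{prop strata}
Every stratum $Y$ satisfies
\[
 \dim Y \leq \sum_{i=1}^g \min\{\, r_{i-1},\ i-1-(\nu_i-\nu_{i-1}) \,\}.
\]
\end{proposition}

\begin{proof}
Let $Y_i = \{M_i;\ M \in Y\}$. It is enough to bound the dimension of the fibres of $Y_i \to Y_{i-1}$ by the $i$-th summand. So fix $M_{i-1}$. We may also fix the integer $z$ in (\ref{eq step}), which takes finitely many values. By (\ref{eq conditions}) the class of $u$ lies in $K(Q_{i-1})$. This gives the bound $r_{i-1}$.

For the second bound let $G_s = K(p^{-s}M_{i-1}/M_{i-1})$. By Lemma \ref{lem r}(2) we have $\dim G_s \leq i-1$. Consider the homomorphism
\[
 \delta: G_s \to H_{i-1}/VH_{i-1}, \qquad u \mapsto (F-V)u .
\]
The map $F-V$ is surjective on $N_{i-1}$, because $\sigma-\sigma^{-1}$ is surjective on $L$. Hence the closed subgroups $\delta(G_s)$ exhaust the target. The target is connected and $k$ is uncountable, so $\delta$ is surjective for large $s$. We take such an $s$, large enough that $G_s \supset K(Q_{i-1})$.

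We have $H_i = H_{i-1} \oplus kx$, and $Vx = -(F-V)u$ in $H_i$. By Lemma \ref{lem Jordan}(2), the element $\delta(u)$ lies in one of finitely many subspaces of codimension $\nu_i-\nu_{i-1}$, which depend only on $M_{i-1}$. Their preimages in $G_s$ have dimension at most $i-1-(\nu_i-\nu_{i-1})$.
\end{proof}

For the lower bounds we need large families of sublattices of $\Lambda$. The form plays no role in their construction.

\begin{proposition} \label{prop families}
Let $\alpha$ be a type with $|\alpha| = g$. There is a constructible set of dimension at least $\binom g2 - q(\alpha)$ which consists of Dieudonn\'e lattices $M \subset \Lambda$ with
\[
 \ell(\Lambda/M) = w(\alpha), \qquad \dim\, (M+F\Lambda)/F\Lambda = \alpha_0 .
\]
\end{proposition}

\begin{proof}
Choose integers $l_1,\ldots,l_g$ among which $j$ occurs $\alpha_j$ times. Put $f_i = F^{l_i}e_i$, and let $M_\alpha$ be the lattice with basis $f_1,Ff_1,\ldots,f_g,Ff_g$. Let $P \subset \GL(N)$ be the parahoric subgroup which stabilizes all $F^j\Lambda$. Every lattice in the orbit $PM_\alpha$ lies in $\Lambda$ and satisfies the two equalities. Let $Y_\alpha$ be the set of Dieudonn\'e lattices in this orbit.

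The automorphism $\phi(y) = FyF^{-1}$ preserves $P$. A lattice $M$ is a Dieudonn\'e lattice if and only if $pM \subset FM \subset M$. So $yM_\alpha \in Y_\alpha$ if and only if $y^{-1}\phi(y)FM_\alpha$ belongs to
\[
 C = \{M' \in P\cdot FM_\alpha;\ pM_\alpha \subset M' \subset M_\alpha\}.
\]

Let $\bar P$ be the quotient of $P$ by a principal congruence subgroup which stabilizes $M_\alpha$. It is a connected perfect algebraic group, and $\phi$ is the Frobenius of an $\FF_p$-structure on it. By Lang's theorem the map $y \mapsto y^{-1}\phi(y)$ on $\bar P$ is surjective with finite fibres. If $S \subset \bar P$ is the stabilizer of $M_\alpha$, then $\phi(S)$ is the stabilizer of $FM_\alpha$. Hence
\[
 \dim Y_\alpha = \dim C + \dim \phi(S) - \dim S = \dim C .
\]

Choose $c_{ij} \in k$ for all pairs with $l_i<l_j$. Let $y$ be the linear map which fixes all $f_i$ and sends $Ff_i$ to $Ff_i + \sum_j [c_{ij}]f_j$. It stabilizes $M_\alpha$, and it lies in $P$ because $l_j \geq l_i+1$. The subspace $yFM_\alpha/pM_\alpha$ of $M_\alpha/pM_\alpha$ is the graph of the matrix $(c_{ij})$. So $\dim C$ is at least the number of such pairs, which is $\binom g2 - q(\alpha)$.
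\end{proof}

\section{Estimates for the strata} \label{sect estimates}

For a stratum $Y$ we write $c(Y) = \binom g2 - \dim Y$.

\begin{proposition} \label{prop estimate}
Let $Y$ be a stratum and $m = g-r_g$. For every integer $t$ with $0 \leq t \leq g$ we have
\[
 c(Y) \ \geq\ t(m-t-1) + \nu_{g-t} \ \geq\ t(m-t-1) + \kappa(g-m-t,n).
\]
\end{proposition}

\begin{proof}
In Proposition \ref{prop strata} we use the second term of the minimum for $i \leq g-t$ and the first one for $i>g-t$. By Lemma \ref{lem r step} we have $r_{g-j} \leq g-m+j$. Therefore
\[
 c(Y) \geq \nu_{g-t} + \sum_{j=1}^t (g-j-r_{g-j}) \geq \nu_{g-t} + \sum_{j=1}^t (m-2j),
\]
which is the first inequality. For the second one take $M \in Y$ and $U = U(Q_g)$. Then $\ell(U/FU) = g-m$ by Lemma \ref{lem r}, and $\ell(FU) \leq n$ by Proposition \ref{prop isotropic}. Now apply Lemma \ref{lem flag}(1) to $H_{g-t}$.
\end{proof}

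\begin{remark}
For $n=0$ we have $m=g$. The choice $t = \lfloor (g-1)/2\rfloor$ then gives $\dim Y \leq \lfloor g^2/4\rfloor$, the value found by Li and Oort.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm main}]
By Proposition \ref{prop reduction} we may work with $X_n$. Let $\alpha$ realize $\kappa(g,n)$. Moving one unit from the last non-zero entry of $\alpha$ further to the right does not increase $q(\alpha)$, so we may assume that $w(\alpha) = n$. Since $\Lambda$ is self-dual, its Dieudonn\'e sublattices of colength $n$ lie in $X_n$. Thus Proposition \ref{prop families} gives $\dim X_n \geq \binom g2 - \kappa(g,n)$.

Conversely, let $Y$ be a stratum. We apply Proposition \ref{prop estimate} with $t=\mu$, which is allowed by Lemma \ref{lem mu}. Together with (\ref{eq slope}) this yields
\[
 c(Y) \geq \mu(m-\mu-1) + \kappa(g,n) - \mu(m+\mu) = \kappa(g,n) - \mu(2\mu+1).
\]
The last assertion of the theorem is part of Lemma \ref{lem mu}.
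\end{proof}

\begin{proof}[Proof of Corollary \ref{cor asymptotic}]
By Lemma \ref{lem kappa}, the number $\kappa(g,n)$ differs from $2g^3/(9n)$ by at most $g/2 + g^4/(9n^2)$. Combine this with Theorem \ref{thm main}.
\end{proof}

The exact formula requires a closer look at the last step of the flag.

\begin{lemma} \label{lem Gram}
Let $M \in X_n$ and $m' = g-1-r_{g-1}$. Let $\Lambda' = \Lambda_{M_{g-1}} \subset N_{g-1}$ and $b = \ell(\Lambda'/M_{g-1})$. Then
\[
 n \geq b - \frac{(m'-1)g}{2} - 1 .
\]
\end{lemma}

\begin{proof}
Write $M = M_{g-1} \oplus Wx \oplus WFx$ as in (\ref{eq step}), and let $M^+ = \Lambda' \oplus Wx \oplus WFx$. Then
\[
 F^{m'-1}M^+ = F^{m'-1}\Lambda' \oplus WF^{m'-1}x \oplus WF^{m'}x .
\]
Let $\Gamma$ be the matrix of the pairing between $F^{m'-1}M^+$ and $M^+$ in bases adapted to these decompositions. The Gram determinant of $M$ has valuation $2n$, and the determinant of $F$ has valuation $g$. So $\det\Gamma$ has valuation $2n-2b+(m'-1)g$.

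We apply Lemma \ref{lem hull} to $M_{g-1} \subset N_{g-1}$. In view of (\ref{eq conditions}) it gives
\[
 \langle F^{m'-1}\Lambda',\Lambda'\rangle \subset W, \qquad \langle F^{m'}\Lambda',x\rangle \subset W .
\]
Since $F\Lambda' = V\Lambda'$, we have $\langle F^i\Lambda',F^jx\rangle = \langle F^{i+j}\Lambda',x\rangle^{\sigma^j}$. This lies in $W$ for $i+j = m'$, and in $p^{-1}W$ for $i+j = m'-1$. Further, $\langle F^ix,F^jx\rangle \in W$ for $i,j \geq 0$, and $\langle F^{-1}x,F^jx\rangle = p^{-1}\langle Vx,F^jx\rangle \in p^{-1}W$ for $j \geq 0$.

So all entries of $\Gamma$ lie in $p^{-1}W$, and they lie in $W$ outside the row of $F^{m'-1}x$ and the column of $x$. Hence $\det\Gamma$ has valuation at least $-2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm exact}]
The case $g=1$ is trivial, so let $g \geq 2$. Put $T(c) = \binom{g-1}{2} - c(g-1-c)$. The threshold in the theorem is
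\[
 n_c = T(c) + \lceil g/2 \rceil - 1 .
\]

Assume first that there is a stratum $Y$ with $c(Y) \leq c$. Take $M \in Y$ and define $m'$ and $b$ as in Lemma \ref{lem Gram}. Proposition \ref{prop strata} gives $m' + \nu_{g-1} \leq c$. So $\kappa(g-1,b) \leq c-m'$ by Lemma \ref{lem hull}(1). An integer $c \leq g/4$ is at most $(g-1)/3$, so Lemma \ref{lem few ties} applies and gives
\[
 b \geq T(c-m') = T(c) + m'(g-1-2c+m') \geq T(c) + \frac{m'g}{2}.
\]
In the last step we used that either $m'=0$ or $g-1-2c+m' \geq g/2$. Now Lemma \ref{lem Gram} shows that $n \geq T(c)+g/2-1$, and hence $n \geq n_c$.

For the converse, give $E \oplus E$, with generators $e$ and $f$, the quasi-polarization with $\langle e,f\rangle = p^{-1}$ and $\langle Fe,Ff\rangle = 1$, all other pairs of basis vectors being orthogonal. Let $\Lambda_1$ be the orthogonal sum of $\lfloor g/2\rfloor$ copies of this lattice and, for odd $g$, one self-dual copy of $E$. By section \ref{sect reduction} we may regard $\Lambda_1$ as a lattice in $N$. It satisfies $F\Lambda_1 \subset \Lambda_1^\vee \subset \Lambda_1$ and $\ell(\Lambda_1/\Lambda_1^\vee) = 2\lfloor g/2\rfloor$.

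Let $\alpha = (1,2,\ldots,2,1,\ldots,1,0,\ldots)$ be the type with $c$ entries equal to $2$ and $|\alpha| = g$. Then $q(\alpha) = c$ and
\[
 w(\alpha) = \binom{g-c}{2} + \binom{c+1}{2} = n_c + \lfloor g/2\rfloor .
\]
For $n \geq n_c$ we move one unit from the last non-zero entry $n-n_c$ places to the right. This keeps $\alpha_0=1$ and does not increase $q(\alpha)$.

As $\Lambda_1$ is isomorphic to $\Lambda$ as a Dieudonn\'e module, Proposition \ref{prop families} provides a family of dimension at least $\binom g2 - c$ of Dieudonn\'e lattices $M \subset \Lambda_1$ of colength $n+\lfloor g/2\rfloor$. Each of them is contained in $Wv + F\Lambda_1$ for some $v \in \Lambda_1$. The form is integral on this module, because it is alternating and $F\Lambda_1 \subset \Lambda_1^\vee$. So $M \subset M^\vee$ and $\ell(M^\vee/M) = 2n$.
\end{proof}

\section{Irreducible components of maximal dimension} \label{sect components}

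For principal polarizations every generic point of the supersingular locus has $a$-number one (\cite{LO}, \S 4.9). For intermediate degrees the largest components behave quite differently.

\begin{theorem}
Assume that $32g \leq n \leq g^2/2$. Let $a$ be the generic $a$-number on an irreducible component of $\calS_{g,d}$ of maximal dimension. Then
\[
 \frac{g^2}{8n} \leq a \leq \frac{13\,g^2}{n}.
\]
\end{theorem}

\begin{proof}
By Proposition \ref{prop reduction}, the open part of the component where the $a$-number equals $a$ is covered by countably many images of strata. So there is a stratum $Y$ with $a$-number $a$ and $\dim Y = \dim \calS_{g,d}$. By Theorem \ref{thm main} we have $c(Y) \leq \kappa(g,n)$. Let $M \in Y$, $m = g-r_g$ and $x = g^2/n$. Then $2 \leq x \leq g/32$, and $\mu \leq 5x/2$ by Lemma \ref{lem mu}.

Proposition \ref{prop estimate} for $t = 2\mu+1$, combined with (\ref{eq slope}), gives $(\mu+1)m \leq (2\mu+1)(3\mu+2)$. Thus $m \leq 6\mu+2 \leq 16x \leq g/2$. Now Lemma \ref{lem flag}(2) and Proposition \ref{prop isotropic} show that $a \geq r_g^2/(2n) \geq g^2/(8n)$.

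For the upper bound let $H = H_{g-\mu}$ and $a' = \dim H/VH$. Comparing the kernels of $V$ on $H$ and on $M/FM$, we see that $a \leq a'+\mu$. The subspace $VH$ has codimension $\mu+a'$ in $M/FM$. So Lemma \ref{lem flag}(1) and (\ref{eq slope}) give
\[
 \nu_{g-\mu} = \binom{a'}{2} + \nu(VH) \geq \binom{a'}{2} + \kappa(g,n) - \mu(m+\mu+a').
\]
We insert this into the first inequality of Proposition \ref{prop estimate} for $t=\mu$ and obtain $\binom{a'}{2} - \mu a' \leq \mu(2\mu+1)$. This forces $a' \leq 4\mu+1$. Hence $a \leq 5\mu+1 \leq 13x$.
\end{proof}

\end{document}
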